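\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the constructive description of Hardy--Sobolev spaces in strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\C^n$ be a strictly pseudoconvex Runge domain of class $C^2$, and let $l\in\N$, $1<p<\infty$. By a theorem of Rotkevich, the derivatives of order $l$ of a function $f\in H^1(\Omega)$ belong to $H^p(\Omega)$ exactly when
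\[
\Big(\sum_{k\ge1}2^{2lk}|f-P_{2^k}|^2\Big)^{1/2}\in L^p(\dom)
\]
for some polynomials $P_{2^k}$ of degree $2^k$. We give a short proof. Sufficiency comes from a pointwise Bernstein inequality, proved by the maximum principle. Necessity comes from averaging the partial sums of a geometric series.
\end{abstract}

\section{Introduction}

Since Jackson and Bernstein, smoothness has been measured by the speed of polynomial approximation. Dyn'kin \cite{D81} described in this way the holomorphic Sobolev and Besov classes of planar domains. In $\C^n$, Shirokov \cite{Sh89} proved a Jackson--Bernstein theorem for strictly pseudoconvex domains. Rotkevich treated Besov spaces \cite{R19} and Hardy--Sobolev spaces, the latter first in strongly convex domains \cite{R16} and then in strictly pseudoconvex domains of class $C^2$ \cite[Theorem~4]{R20}. We reprove this last result (Theorem~\ref{thm:main} below) under the same hypotheses. One of them is the following.

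\begin{definition}
We call $\Omega$ a \emph{Runge domain} if each function holomorphic near $\overline\Omega$ is a uniform limit of polynomials on $\overline\Omega$.
\end{definition}

The only earlier proof known to us is that of \cite{R20}. For sufficiency it glues the polynomials into a pseudoanalytic continuation and estimates this continuation through conformal maps of slices. It then returns to $f$ by means of an external $g$-function, whose boundedness is derived from an operator-valued $T1$ theorem. For necessity it starts from the Henkin--Ram\'irez support function, quotes Shirokov's polynomial approximation of the reproducing kernel, and splits the error into four terms.

Two observations make these steps unnecessary. First, inside a nontangential cone the derivatives of a polynomial are controlled by its ordinary maximal function at the vertex (Lemma~\ref{lm:Bernstein}). Sufficiency then follows in a few lines, with no continuation and no holomorphic reproducing kernel. Second, the function $v$ in the denominator of the Leray kernel can be obtained from convexity in such a way that $|1-v|\le1$. Then $1/v=\sum(1-v)^j$, and the de la Vall\'ee Poussin means of this series approximate the kernel with one estimate valid everywhere (Lemma~\ref{lm:kernel}).

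The plan of the necessity proof is not new. Continuing $f$ by reflection, replacing the kernel by a polynomial and summing with the Fefferman--Stein inequality is Dyn'kin's method, as carried over to $\C^n$ in \cite{R16,R20}. Polynomial Leray maps are due to Shirokov, and our construction of one begins with the standard Cousin construction of a peak function (see \cite{Ra86}). Lemma~\ref{lm:Bernstein} is a relative of Peetre's maximal inequality \cite{Pe75} and of \cite[Lemma~8]{R20}, and its proof is a weighted form of the Bernstein--Walsh argument. No result of \cite{D81,R16,R19,R20,Sh89} is assumed. The classical facts that we use are stated in Section~\ref{sec:notation} and at the start of Sections~\ref{sec:Leray} and~\ref{sec:cont}.

\section{Notation and definitions}\label{sec:notation}

Throughout, $n\ge1$, $l\in\N$, $1<p<\infty$, and $\Omega=\{\rho<0\}$ is a bounded domain in $\C^n$. Here $\rho\in C^2(\C^n)$, $d\rho\ne0$ on $\dom$, and we may take $\rho$ constant near infinity. Put $\Omega_\tau=\{\rho<\tau\}$ for small real $\tau$, and $\scp{w}{z}=\sum w_jz_j$. We identify a vector $w$ with the form $\sum w_j\,d\xi_j$. Volume and surface measure are denoted by $\mu$ and $\sigma$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on the domain and on the fixed exponents, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

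Let $\delta(z)$ be the distance from $z$ to $\dom$, so that $\delta\asymp|\rho|$ on bounded sets. For $\zeta\in\dom$ let $\nu(\zeta)$ be the outer unit normal and
\[
\zeta_t=\zeta+t\nu(\zeta).
\]
Fix $\eps\in(0,1)$ so small that $(\zeta,t)\mapsto\zeta_t$ is a $C^1$-diffeomorphism of $\dom\times(-2\eps,2\eps)$ onto a neighbourhood of $\dom$, with $\delta(\zeta_t)=|t|$. Then $d\mu\asymp d\sigma\,dt$ for $|t|\le\eps$. The outer collar is $W=\{\zeta_t:\zeta\in\dom,\ 0<t<\eps\}$.

The Hardy space $H^p(\Omega)$, and likewise $H^1(\Omega)$, consists of the holomorphic $f$ for which the supremum of $\norm{f}_{L^p(\partial\Omega_\tau)}$ over small $\tau<0$ is finite. The Hardy--Sobolev space $H^l_p(\Omega)$ consists of the holomorphic $f$ with $\partial^\alpha f\in H^p(\Omega)$ for all $|\alpha|=l$. We write
\[
D^mf=\sum_{|\alpha|=m}|\partial^\alpha f|,\qquad
\norm{(a_k)}_{L^p(\ell^2)}=\Big\|\Big(\sum_k|a_k|^2\Big)^{1/2}\Big\|_{L^p(\dom)}.
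\]

\subsection{Maximal functions}

Besides the Euclidean distance we use the usual nonisotropic one,
\[
d(\xi,z)=|\scp{\partial\rho(\xi)}{\xi-z}|+|\xi-z|^2 .
\]
On bounded sets $\partial\rho$ is Lipschitz. Hence $d$ is Lipschitz there in both variables, $d(\xi,z)\asymp d(z,\xi)$, and $d(\xi,z)\lesssim d(\xi,\eta)+d(\eta,z)$. In unitary coordinates $(z',x_n+iy_n)$ centred at $\xi\in\dom$ with $\nu(\xi)=(0,\dots,0,1)$, the boundary is locally a graph $x_n=O(|z'|^2+y_n^2)$, on which $d(\xi,z)\asymp|z'|^2+|y_n|$. So a $d$-ball of radius $r\le1$ in $\dom$ has measure $\asymp r^n$.

Let $M$ and $M_d$ be the Hardy--Littlewood maximal operators on $\dom$ for Euclidean balls and for $d$-balls. Summation over dyadic annuli gives, for $t>0$ and $\zeta\in\dom$,
\begin{equation}\label{eq:annuli}
\int_\dom\frac{t\,|b(\xi)|\,d\sigma(\xi)}{(t+|\xi-\zeta|)^{2n}}\lesssim Mb(\zeta),\qquad
\int_\dom\frac{t^{1/2}|b(\xi)|\,d\sigma(\xi)}{(t+d(\xi,\zeta))^{n+1/2}}\lesssim M_db(\zeta).
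\end{equation}
The Fefferman--Stein theorem \cite{FS71,GLY09} says that the maximal operator of a doubling measure on a metric space is bounded on $L^p(\ell^2)$. It applies to $d$ as well, because a quasimetric is comparable to a power of a metric \cite{MS79}. Since convolution with a summable sequence is bounded on $\ell^2$, we get for $\mathcal M=M$ and for $\mathcal M=M_d$
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_j2^{-|k-j|/2}\mathcal Ma_j\Big)_{k\in\Z}\Big\|_{L^p(\ell^2)}\lesssim\norm{(a_j)}_{L^p(\ell^2)}.
\end{equation}

\subsection{Poisson and area integrals}

A function in $H^q(\Omega)$, $1\le q<\infty$, has nontangential boundary values, which we denote by the same letter. It is their Poisson integral, and its norm is comparable to their $L^q$ norm. The Poisson kernel is $\lesssim\delta(z)|z-\xi|^{-2n}$. For these facts see \cite{St72}. Since $\delta(z)+|\xi-\zeta|\le3|z-\xi||z-\zeta|/\delta(z)$ for $\xi,\zeta\in\dom$, the first estimate in \eqref{eq:annuli} shows that every Poisson integral $u$ satisfies
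\begin{equation}\label{eq:Poisson}
|u(z)|\lesssim\Big(\frac{|z-\zeta|}{\delta(z)}\Big)^{2n}Mu(\zeta),\qquad z\in\Omega,\ \zeta\in\dom.
\end{equation}

Define the cone and the Lusin area integral by
\[
\Gamma(\zeta)=\{z\in\Omega:|z-\zeta|<2\delta(z)\},\qquad
Su(\zeta)=\Big(\int_{\Gamma(\zeta)}|\nabla u|^2\,\delta^{2-2n}\,d\mu\Big)^{1/2},
\]
and fix $z_0\in\Omega$. The classical area theorem for harmonic functions states that the Poisson integral $u$ of any function in $L^p(\dom)$ satisfies
\begin{equation}\label{eq:area}
\norm{Su}_{L^p(\dom)}\lesssim\norm{u}_{L^p(\dom)}\lesssim|u(z_0)|+\norm{Su}_{L^p(\dom)}.
\end{equation}
See \cite{Da80}, where it is proved even for Lipschitz domains.

\begin{remark}
This is a real-variable statement, and its second half is only the dual form of the first. Indeed, let $G$ and $\omega$ be the Green function and the harmonic measure at $z_0$, so that $G\lesssim\delta$ near $\dom$ and $d\omega\asymp d\sigma$. For harmonic $u,g\in C(\overline\Omega)$, Green's formula reads
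\[
\int_\dom ug\,d\omega=u(z_0)g(z_0)+2\int_\Omega G\,\nabla u\cdot\nabla g\,d\mu .
\]
By Fubini's theorem and H\"older's inequality, together with the mean value property near $z_0$, the last term is $O(\norm{Su}_{L^p}\norm{Sg}_{L^{p'}})$.
\end{remark}

\section{A polynomial Leray map}\label{sec:Leray}

In this section and the next, $\Omega$ is a strictly pseudoconvex Runge domain. We choose $\rho$ strictly plurisubharmonic near $\dom$, so that $\Omega_\tau$ is pseudoconvex for small $\tau>0$. We use two textbook properties of a pseudoconvex domain \cite{Ra86}. Every smooth $\dbar$-closed $(0,1)$-form on it equals $\dbar u$ with $u$ smooth. If it contains $0$, every holomorphic $g$ on it equals $g(0)+\sum z_jg_j$ with holomorphic $g_j$ (Hefer's lemma).

\begin{lemma}\label{lm:Leray}
If $\eps$ is small enough, there are $c>0$ and a $\C^n$-valued polynomial $w(\xi,z)$ in $z$, with coefficients of class $C^1$ in $\xi\in\C^n$, such that $v(\xi,z)=\scp{w(\xi,z)}{\xi-z}$ satisfies
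\begin{equation}\label{eq:v}
|1-v(\xi,z)|\le e^{-c\delta(\xi)},\qquad
|v(\xi,z)|\gtrsim\delta(\xi)+\delta(z)+d(\xi,z)
\end{equation}
for all $\xi\in\overline W$ and $z\in\overline\Omega$.
\end{lemma}

\begin{proof}
It suffices to arrange that, for these $\xi$ and $z$,
\begin{equation}\label{eq:support}
\RE v(\xi,z)\gtrsim\rho(\xi)-\rho(z)+|\xi-z|^2,\qquad
w(\xi,\xi)=\kappa(\xi)\,\partial\rho(\xi)\ \text{ with }\kappa(\xi)\ge1 .
\end{equation}
Indeed, then $v=\kappa\scp{\partial\rho(\xi)}{\xi-z}+O(|\xi-z|^2)$, so $d(\xi,z)\lesssim|v|+|\xi-z|^2\lesssim|v|$ and the second estimate in \eqref{eq:v} follows. Also $|v|^2\lesssim|\xi-z|^2\lesssim\RE v$. After multiplying $w$ by a small positive constant we have $|v|^2\le\RE v$, and hence $|1-v|^2\le1-\RE v\le e^{-2c\delta(\xi)}$.

Conditions \eqref{eq:support} survive convex combinations. By a finite partition of unity in $\xi$, we need only construct $w$ for $\xi\notin\Omega$ near one boundary point, which we take to be $0$.

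\emph{A peak function.} By Taylor's formula $\rho+\RE L=\mathcal L+o(|z|^2)$, where $L$ is a holomorphic polynomial of degree at most two, $L(0)=0$, and the Hermitian form $\mathcal L$ is positive definite. Take a smooth cutoff $\chi\ge0$, equal to $1$ near $0$, on whose support $\rho+\RE L\gtrsim|z|^2$. For small $\tau>0$ the form $\dbar\chi/L$ is smooth and $\dbar$-closed in $\Omega_\tau$. Solve $\dbar u=-\dbar\chi/L$ there, and add a constant to $u$ so that $\RE u>0$ on $\overline\Omega$ and $A=u(0)$ is real. The function $\chi/L+u$ is holomorphic, with positive real part, near every point of $\overline\Omega\setminus\{0\}$. Near $0$ its reciprocal $g$ equals
\[
g=\frac{L}{1+uL}=L-AL^2+O(|z|^3).
\]
Thus $g$ is holomorphic near $\overline\Omega$, and $\RE g>0$ on $\overline\Omega\setminus\{0\}$. Put $\tilde\rho=\rho+A\rho^2$. Since $\rho^2=(\RE L)^2+O(|z|^3)$,
\begin{equation}\label{eq:phi}
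\tilde\rho+\RE g=\mathcal L+A(\IM L)^2+o(|z|^2).
\end{equation}
As $\tilde\rho\le0$ at points of $\overline\Omega$ near $0$, it follows that $\RE g\gtrsim|z|^2$ on all of $\overline\Omega$.

We may assume that $g$ is a polynomial. Indeed, three applications of Hefer's lemma in a smaller $\Omega_\tau$ write $g$ as its Taylor polynomial of order two plus $\sum_{|\alpha|=3}z^\alpha g_\alpha$. By the Runge property we can replace each $g_\alpha$ by a polynomial that is uniformly close to it on $\overline\Omega$. This preserves both \eqref{eq:phi} and the bound $\RE g\gtrsim|z|^2$.

\emph{Moving the peak point.} By \eqref{eq:phi}, the $C^2$ function $\varphi=\tilde\rho+\RE g$ has a critical point at $0$, and its real Hessian is positive definite on a small closed ball $B$ about $0$. Shrink $B$ so that $A|\rho|\le1/4$ on it, and set
\[
w(\xi,z)=2\,\partial\varphi(\xi)-\int_0^1(\partial g)(\xi+s(z-\xi))\,ds .
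\]
Then $w(\xi,\xi)=2\partial\tilde\rho(\xi)=(2+4A\rho(\xi))\,\partial\rho(\xi)$, as required. Moreover
\begin{align*}
v(\xi,z)&=g(z)-g(\xi)-2\scp{\partial\varphi(\xi)}{z-\xi},\\
\RE v(\xi,z)&=\big[\tilde\rho(\xi)-\tilde\rho(z)\big]+\big[\varphi(z)-\varphi(\xi)-2\RE\scp{\partial\varphi(\xi)}{z-\xi}\big].
\end{align*}
Let $\xi\in B\setminus\Omega$. If $z\in\overline\Omega\cap B$, the first bracket is at least $\frac12(\rho(\xi)-\rho(z))$, and the second is $\gtrsim|\xi-z|^2$ by convexity. If $z\in\overline\Omega\setminus B$, then $\RE v(0,z)=\RE g(z)\gtrsim1$, so $\RE v(\xi,z)\gtrsim1$ for $\xi$ near $0$, uniformly in $z$. This proves \eqref{eq:support}.
\end{proof}

\section{The Leray kernel and pseudoanalytic continuation}\label{sec:cont}

With $w$ and $v$ from Lemma~\ref{lm:Leray}, consider the $(n,n-1)$-form in $\xi$
\[
K(\xi,z)=\frac1{(2\pi i)^n}\,\frac{w\wedge(\dbar_\xi w)^{n-1}}{v^n}.
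\]
It has the two standard properties of Cauchy--Fantappi\`e forms (see \cite[Chapter~IV]{Ra86} and \cite[Sections~4 and~5]{LS13}). First, Leray's formula $f(z)=\int_{\partial V}fK(\cdot,z)$ holds if $V\ni z$ is a bounded $C^1$ domain, $f$ is holomorphic near $\overline V$, and $v(\cdot,z)\neq0$ on $\partial V$. Second, $K(\cdot,z)$ is closed where $v\ne0$, so Stokes' theorem applies there with $d(FK)=\dbar F\wedge K$ for $F\in C^1$. As $w$ is only $C^1$, this form of Stokes' theorem is obtained by approximating $w(\cdot,z)$ in $C^1$ by smooth maps.

\begin{lemma}\label{lm:kernel}
For $N\in\N$ put
\[
R_N=\frac1N\sum_{j=N}^{2N-1}(1-v)^j,\qquad K_N=(1-R_N)^nK .
\]
Then $K_N$ is a polynomial in $z$ of degree $\lesssim N$ with coefficients continuous in $\xi$, and
\begin{equation}\label{eq:kernel}
|K(\xi,z)-K_N(\xi,z)|\lesssim\frac{e^{-cN\delta(\xi)}}{N^{1/2}\,|v(\xi,z)|^{n+1/2}},\qquad\xi\in W,\ z\in\overline\Omega .
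\end{equation}
\end{lemma}

\begin{proof}
The function $1-R_N$ is a polynomial in $v$ of degree less than $2N$ that vanishes at $v=0$. Its $n$th power therefore cancels the denominator of $K$. Summing the geometric progression and using \eqref{eq:v}, we get
\[
|R_N|\le e^{-cN\delta(\xi)}\min\Big(1,\frac2{N|v|}\Big)\le e^{-cN\delta(\xi)}\Big(\frac2{N|v|}\Big)^{1/2}.
\]
Since $|R_N|\le1$, we have $|K-K_N|\lesssim|R_N|\,|v|^{-n}$, and \eqref{eq:kernel} follows.
\end{proof}

Next we recall, with proof, Dyn'kin's continuation by reflection; compare \cite[Theorem~1]{R20}. Let $I_j=[2^{-j}\eps,2^{1-j}\eps]$ for $j\ge1$.

\begin{lemma}\label{lm:cont}
Let $f\in H^l_p(\Omega)$. Then $f$ has boundary values in $L^p(\dom)$, and there is $F\in C^1(\C^n\setminus\overline\Omega)$, vanishing outside $W$, such that the functions
\[
b_j(\zeta)=2^{jl}\int_{I_j}|\dbar F(\zeta_t)|\,dt
\]
satisfy $\norm{(b_j)}_{L^p(\ell^2)}<\infty$, and
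\begin{equation}\label{eq:repr}
f(z)=-\int_W\dbar F(\xi)\wedge K(\xi,z),\qquad z\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi=\zeta_t\in W$ let $\xi^*=\zeta_{-t}$. Take a smooth $\chi$ with $\chi(t)=1$ for $t\le\eps/2$ and $\chi(t)=0$ for $t\ge3\eps/4$, and put
\[
F(\xi)=\chi(t)\sum_{|\alpha|\le l}\partial^\alpha f(\xi^*)\frac{(\xi-\xi^*)^\alpha}{\alpha!}.
\]
Clearly $b_1$ is bounded. For $t\le\eps/2$ the derivative telescopes:
\[
\dbar F(\xi)=\sum_{i=1}^n\sum_{|\alpha|=l}\partial_i\partial^\alpha f(\xi^*)\frac{(\xi-\xi^*)^\alpha}{\alpha!}\,\dbar\xi_i^* .
\]
Hence $b_j(\zeta)\lesssim2^{-j}\max_{t\in I_j}D^{l+1}f(\zeta_{-t})$ for $j\ge2$. If $t\in I_j$, the ball with centre $\zeta_{-t}$ and radius $t/4$ lies in $\Gamma_j=\Gamma(\zeta)\cap\{2^{-j-1}\eps<\delta<2^{2-j}\eps\}$. The sets $\Gamma_j$ have bounded overlap, so the mean value property gives
\[
\sum_{j\ge2}b_j(\zeta)^2\lesssim\sum_{j\ge2}\int_{\Gamma_j}(D^{l+1}f)^2\,\delta^{2-2n}d\mu
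\lesssim\sum_{|\alpha|=l}S(\partial^\alpha f)(\zeta)^2 .
\]
By \eqref{eq:area}, $(b_j)\in L^p(\ell^2)$. In particular $\dbar F$ is integrable over $W$.

The function $\sup_{0<t\le\eps}|\partial^\alpha f(\zeta_{-t})|$ belongs to $L^p(\dom)$ for $|\alpha|=l$ by \eqref{eq:Poisson}, and then for $|\alpha|<l$ by integration along the normal. So, as $t\to0$, both $f(\zeta_{-t})$ and $F(\zeta_t)$ converge in $L^p(\dom)$ to the same function $f(\zeta)$. Fix $z\in\Omega$ and let $\Sigma_t=\{\zeta_t:\zeta\in\dom\}$. By \eqref{eq:v}, $v(\cdot,z)\ne0$ near $\overline W$. For small $t>0$ the formulas of Leray and Stokes give
\[
\int_{\Sigma_{-t}}fK(\cdot,z)=f(z),\qquad
\int_{\Sigma_t}FK(\cdot,z)=-\int_{W\cap\{\delta>t\}}\dbar F\wedge K(\cdot,z).
\]
The maps $\zeta\mapsto\zeta_{\pm t}$ tend to the identity in $C^1$. Hence both left sides tend to $\int_\dom fK(\cdot,z)$, and \eqref{eq:repr} follows.
\end{proof}

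\section{A pointwise Bernstein inequality}

In this section $\Omega$ may be any bounded domain of class $C^2$.

\begin{lemma}\label{lm:Bernstein}
Fix $m\in\N$. If $N\in\N$ and $Q$ is a polynomial of degree at most $N$, then
\[
D^mQ(z)\lesssim\min\big(N,\,1/\delta(z)\big)^m\,MQ(\zeta),\qquad\zeta\in\dom,\ z\in\Gamma(\zeta).
\]
\end{lemma}

\begin{proof}
We may assume $N\ge4$. We first show that
\begin{equation}\label{eq:ball}
|Q(z)|\lesssim MQ(\zeta)\qquad\text{for all }z\in\C^n\text{ with }|z-\zeta|\le\eps/N.
\end{equation}
Move the origin to $\zeta_{-\eps}$. Then $|\zeta|=\eps$, and $\Omega$ contains the open ball of radius $\eps$ about $0$. Put $r=1-2/N$, so that $r\ge1/2$ and $r^N\ge1/16$. For $z$ as in \eqref{eq:ball} and $\lambda\in\C$ with $|\lambda|=r$ we have
\[
|\lambda z|\le\eps-\eps/N,\qquad
|\lambda z-\zeta|\le2\eps|1-\lambda|=\frac{2\eps}{r}\,|\lambda-r^2| .
\]
In particular $\lambda z\in\Omega$ and $\delta(\lambda z)\ge\eps/N$. By \eqref{eq:Poisson}, the function
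\[
H(\lambda)=\frac{Q(\lambda z)}{\lambda^N\,\big(N(\lambda-r^2)\big)^{2n}}
\]
satisfies $|H|\lesssim MQ(\zeta)$ on the circle $|\lambda|=r$. It is holomorphic for $|\lambda|>r^2$ and vanishes at infinity. The maximum principle gives $|H(1)|\lesssim MQ(\zeta)$. This is \eqref{eq:ball}, because $N(1-r^2)\le4$.

Now let $z\in\Gamma(\zeta)$. If $\delta(z)\le\eps/(4N)$, then $|Q|\lesssim MQ(\zeta)$ on the ball of radius $\eps/(2N)$ about $z$, by \eqref{eq:ball}. Otherwise we use the ball of radius $\delta(z)/2$ about $z$, on which the same bound holds by \eqref{eq:Poisson}. In both cases Cauchy's inequalities finish the proof.
\end{proof}

\section{Description of Hardy--Sobolev spaces by polynomials}

\begin{theorem}[Rotkevich \cite{R20}]\label{thm:main}
Let $\Omega\subset\C^n$ be a strictly pseudoconvex Runge domain with a $C^2$ defining function, and let $1<p<\infty$, $l\in\N$. A function $f\in H^1(\Omega)$ belongs to $H^l_p(\Omega)$ if and only if there are polynomials $P_{2^k}$ of degree $2^k$ with
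\begin{equation}\label{eq:main}
\int_\dom\Big(\sum_{k=1}^\infty2^{2lk}|f-P_{2^k}|^2\Big)^{p/2}d\sigma<\infty .
\end{equation}
\end{theorem}

\begin{proof}
It makes no difference whether the degree is exactly or at most $2^k$, since an arbitrarily small multiple of $z_1^{2^k}$ can be added to $P_{2^k}$.

\emph{Sufficiency.} Assume \eqref{eq:main}. Put $Q_1=P_2$, $Q_j=P_{2^j}-P_{2^{j-1}}$ for $j\ge2$, and $a_j=2^{jl}|Q_j|$. Then $(a_j)\in L^p(\ell^2)$. Let $z\in\Gamma(\zeta)$ and $2^{-k}\le\delta(z)<2^{1-k}$, where $k\in\Z$. By Lemma~\ref{lm:Bernstein}, for every $m$,
\[
\delta(z)\,D^{l+1}P_{2^m}(z)
\lesssim\sum_{j=1}^m2^{-k}\min(2^j,2^k)^{l+1}\,2^{-jl}Ma_j(\zeta)
\le\sum_{j\ge1}2^{-|k-j|}Ma_j(\zeta).
\]
For given $\zeta$ and $k$, these points $z$ fill a set of volume $\lesssim2^{-2nk}$. Hence for $|\alpha|=l$
\[
S(\partial^\alpha P_{2^m})^2\lesssim\sum_{k\in\Z}\Big(\sum_{j\ge1}2^{-|k-j|}Ma_j\Big)^2 .
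\]
Now \eqref{eq:area} and \eqref{eq:FS} give, uniformly in $m$,
\[
\norm{\partial^\alpha P_{2^m}}_{H^p(\Omega)}\lesssim|\partial^\alpha P_{2^m}(z_0)|+\norm{(a_j)}_{L^p(\ell^2)} .
\]
By \eqref{eq:main}, $P_{2^m}\to f$ in $L^1(\dom)$. Since $f\in H^1(\Omega)$ is a Poisson integral, the convergence is locally uniform in $\Omega$, together with all derivatives. Letting $m\to\infty$ on each surface $\partial\Omega_\tau$, $\tau<0$, we obtain $\partial^\alpha f\in H^p(\Omega)$.

\emph{Necessity.} Let $f\in H^l_p(\Omega)$, and take $F$ and $b_j$ from Lemma~\ref{lm:cont}. By Lemma~\ref{lm:kernel},
\[
T_k(z)=-\int_W\dbar F(\xi)\wedge K_{2^k}(\xi,z)
\]
is a polynomial of degree at most $2^{k+k_0}$, with $k_0\in\N$ independent of $k$. Let $\xi,\zeta\in\dom$, $t\in I_j$ and $0<s\le\eps$. By \eqref{eq:v} and the Lipschitz property of $d$,
\[
|v(\xi_t,\zeta_{-s})|\gtrsim t+s+d(\xi_t,\zeta_{-s})\gtrsim2^{-j}+d(\xi,\zeta).
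\]
Therefore \eqref{eq:repr}, \eqref{eq:kernel} and \eqref{eq:annuli} yield
\begin{align}
2^{kl}|(f-T_k)(\zeta_{-s})|
&\lesssim\sum_{j\ge1}2^{(k-j)l}\,2^{-k/2}\,e^{-c\eps2^{k-j}}\int_\dom\frac{b_j(\xi)\,d\sigma(\xi)}{(2^{-j}+d(\xi,\zeta))^{n+1/2}}\notag\\
&\lesssim\sum_{j\ge1}2^{(k-j)(l-1/2)}e^{-c\eps2^{k-j}}M_db_j(\zeta)
\lesssim\sum_{j\ge1}2^{-|k-j|/2}M_db_j(\zeta).\label{eq:error}
\end{align}
The last step uses $l\ge1$ for $j\ge k$, and the exponential factor for $j<k$. Let $s\to0$ and apply \eqref{eq:FS}:
\[
\norm{(2^{kl}(f-T_k))}_{L^p(\ell^2)}\lesssim\norm{(b_j)}_{L^p(\ell^2)}<\infty .
\]
Since $f\in L^p(\dom)$, condition \eqref{eq:main} holds with $P_{2^k}=T_{k-k_0}$ for $k>k_0$ and $P_{2^k}=0$ for $k\le k_0$.
\end{proof}

\begin{remark}
The proof of sufficiency used neither pseudoconvexity nor the Runge property. That half of the theorem holds in every bounded domain of class $C^2$.
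\end{remark}

\begin{remark}
A variant noted in \cite{R20} assumes only that $f$ is holomorphic, and requires the integrals \eqref{eq:main} over $\partial\Omega_\tau$ to be bounded for small $\tau<0$. It follows as well. The condition is necessary because \eqref{eq:error} is uniform in $s$. Conversely, it implies $f-P_2\in H^p(\Omega)$, so $f\in H^1(\Omega)$, and Fatou's lemma then gives \eqref{eq:main}.
\end{remark}

\end{document}
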